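\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\twomat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Separability from spectrum and the negative eigenvalues of entanglement witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A bipartite matrix $\rho\ge I$ is shown to be separable whenever $\Tr(\rho-I)^2(\rho+I)^{-1}\le1$.
We obtain new cases in which absolutely PPT states are absolutely separable, and sharp bounds on the
negative eigenvalues of all entanglement witnesses, decomposable or not.
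\end{abstract}
\end{frontmatter}

\section{Introduction}
Our main result is a criterion for a matrix on $\C^m\otimes\C^n$, $2\le m\le n$, to be separable, that is,
a sum of tensor products of positive semidefinite matrices:
\begin{theorem}\label{th:1}
Let $\rho\ge I$ be a matrix on $\C^m\otimes\C^n$. If
\be
\Tr\,(\rho-I)^2(\rho+I)^{-1}\le1,\label{eq:1}
\ee
then $\rho$ is separable.
\end{theorem}
Condition (\ref{eq:1}) involves only the eigenvalues, so $\rho$ is even \emph{absolutely separable}: all its unitary conjugates
are separable. Knill \cite{knill} asked for a description of the spectra with this property. A necessary condition is that
$\rho$ be \emph{absolutely PPT}, meaning that all its unitary conjugates have a positive semidefinite partial transpose.
Those spectra were determined by Hildebrand \cite{hildebrand}. The two notions agree for $m=2$ \cite{johnston},
and whether they always do is an open problem \cite{ajr,tran}. Theorem \ref{th:1} answers both questions for the following spectra.
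\begin{corollary}\label{co:1}
Let $2\le r\le m$, let $\Pi$ be a projector of rank $k=r(r-1)/2$, and let $t\ge0$. Then $I+t\Pi$ is absolutely
separable if and only if it is absolutely PPT, if and only if $t\le2/(r-1)$.
\end{corollary}
Indeed, (\ref{eq:1}) reads $kt^2\le2+t$, which is $t\le2/(r-1)$. Conversely, let $\mathbb{F}_r$ be the swap on a subspace
$\C^r\otimes\C^r$, extended by zero. It is the partial transpose of a positive semidefinite matrix. If $\Pi$ projects on its
$(-1)$-eigenspace, then $\Tr(I+t\Pi)\mathbb{F}_r=r-tk$, which is negative for $t>2/(r-1)$.

The case $r=2$ is a theorem of Vidal and Tarrach \cite{vt}. The case $r=m$ follows from the eigenvalue ratio criterion
of Kondra et al.\ \cite{kondra}. To our knowledge all the intermediate cases are new. Tran's linear criterion \cite{tran} reaches
$t=2/\min(k,m-1)$, and the Gurvits-Barnum ball \cite{gb} reaches $t=k^{-1/2}$ in the limit of large dimensions.

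On the dual side, a Hermitian matrix $W$ is \emph{block-positive} if $\langle a\otimes b,W(a\otimes b)\rangle\ge0$ for all
vectors $a$ and $b$. Entanglement witnesses are the block-positive matrices with a non-zero negative part $W_-$.
We write $\nu(W)=(\nu_1,\nu_2,\ldots)$ for the eigenvalues of $W_-\ge0$, largest first.
\begin{corollary}\label{co:2}
For every block-positive $W$ of trace 1, and every $k$,
\be
\nu_1+\cdots+\nu_k\le\beta_k:=\frac{\sqrt{8k+1}-1}{4}.\label{eq:kyfan}
\ee
Equality holds for $k=r(r-1)/2$ and $W=\mathbb{F}_r/r$.
\end{corollary}
To see this, note that $2\beta_k^2+\beta_k=k$. Hence $I+\Pi/\beta_k$ satisfies (\ref{eq:1}) for every projector $\Pi$ of rank
at most $k$, and so $\Tr W\Pi\ge-\beta_k$.

For decomposable witnesses, which are built from partial transposes, the maximum of $\nu_1+\cdots+\nu_k$ is known;
see \cite{jp,sc} and, for all $k$, \cite{jqy}. That problem reduces to one about graphs, where $2\beta_k$ is
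Stanley's bound \cite{stanley} on the spectral radius of a graph with $k$ edges. For arbitrary witnesses the results of
\cite{vt,gb,kondra} give the bounds $k/2$, $\sqrt{k}$ and $(m-1)/2$. By Corollary \ref{co:2}, the best
dimension-free bound is $\sqrt{k/2}+O(1)$, and for $k=3$ it is 1.

The proof yields two more inequalities for block-positive $W$ of trace 1:
\be
\Tr W_-^2\le\frac{m-1}{2m},\label{eq:frob}
\ee
\be
\sqrt{2\Tr W_-^2+\sqrt{2\Tr W_-^4+\sqrt{2\Tr W_-^8+\cdots}}}\le1.\label{eq:nested}
\ee
The first is an equality for $\mathbb{F}_m/m$. (A bound on $\Tr W_-^2$ under the stronger hypothesis of 2-block-positivity
is given in \cite{sn2}.) The second is an equality for the partial transpose of every pure state whose two largest Schmidt
coefficients coincide.

We do not settle the equality of absolute separability and absolute PPT for general spectra. Nor do we find the exact maximum in
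(\ref{eq:kyfan}) when $k<m(m-1)/2$ is not a triangular number; there our bound exceeds it by less than $1/2$.

Section 2 contains a majorisation for the eigenvalues of a product of two matrices, in which tensor products play no role.
In Section 3 we apply it to a witness and its partial traces, and deduce Theorem \ref{th:1}, (\ref{eq:frob}) and (\ref{eq:nested}).

\section{Main technical result}
When a matrix $Z$ has real spectrum, $\lambda_j(Z)$ is its $j$-th largest eigenvalue and
$\lambda_j^+(Z):=\max(\lambda_j(Z),0)$. For Hermitian $Z$, we let $Z_+$ be its positive part and $n_+(Z)$ the number of its positive
eigenvalues. The norm $\|\cdot\|$ is the Frobenius norm on matrices and the Euclidean norm on vectors.

\begin{theorem}\label{th:tool}
Let $H$ be Hermitian, and let $D\ge0$ satisfy $D\ge H$. Put
\[
\delta:=\frac14\|D+H\|^2-\|H_+\|^2.
\]
Then, for every $k$,
\be
\sum_{j=1}^k\lambda_j^+(H)^2\le\sum_{j=1}^k\lambda_j^+(DH)+\delta.\label{eq:tool}
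\ee
\end{theorem}
Note that $\delta\ge0$, because $(D+H)/2\ge H$, and that $\delta=0$ for $D=|H|$.

If $D$ and $H$ commute, (\ref{eq:tool}) holds without the term $\delta$. In general that term is needed. The matrices
\[
H=\twomat{1}{0}{0}{-2},\qquad D=\frac23\twomat{2}{\sqrt2}{\sqrt2}{1}
\]
satisfy the hypotheses, with $\delta=5/4$, and $DH$ is nilpotent.

\bigskip

\noindent\textit{Proof of Theorem \ref{th:tool}.}
We reduce to a block form and then average two estimates. Replacing the factors of a product by smaller matrices of a simple
block form is a device of Ando \cite{ando}. In \cite{audenaert} it is followed, as in our first estimate, by a comparison with a Hermitian part.

By passing to $D+\epsilon I$ and $H-\epsilon I$, we may take $D>0$ and $H$ invertible. Then $DH$ has $n_+(H)$ positive
eigenvalues, so only $1\le k\le n_+(H)$ needs to be considered.

Let $Q^\perp=I-Q$ project on the eigenvectors of $H$ with indices $k+1,\ldots,n_+(H)$. Let $D'$ and $H'$ be the
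compressions of $D$ and $H$ to the range of $Q$; they again satisfy the hypotheses. Since $H\ge QHQ$, and $DQHQ$ has the same non-zero
eigenvalues as $D'H'$, we have $\lambda_j^+(D'H')\le\lambda_j^+(DH)$. Moreover, $Q^\perp(D+H)Q^\perp\ge2Q^\perp H\ge0$ gives
\[
\|D+H\|^2\ge\|D'+H'\|^2+4\sum_{j>k}\lambda_j^+(H)^2,
\]
so compression does not increase $\delta$. We may therefore assume that $k=n_+(H)$.

If $H>0$, then $\Tr DH\ge\Tr H^2$ and we are done. Otherwise, in an eigenbasis of $H$,
\[
H=\twomat{A}{0}{0}{-M},\qquad D=\twomat{A+K}{B}{B^*}{C},
\]
with $A,M,C>0$ and $K\ge0$. Introducing $E:=M-C$, we get
\be
\delta=\Tr AK+\frac14\|K\|^2+\frac12\|B\|^2+\frac14\|E\|^2.\label{eq:delta}
\ee
With $S:=\sum_j\lambda_j^+(DH)=\Tr(D^{1/2}HD^{1/2})_+$, the claim is that $\Tr A^2-S\le\delta$.

For the first estimate, apply the congruence by $t^{1/2}I\oplus t^{-1/2}I$ to $D-H\ge0$. This gives
\[
\twomat{tK}{B}{B^*}{(C+M)/t}\ge0.
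\]
Subtracting this matrix from $D$, with $t=10/3$, and discarding a term $C/10$ in the lower block, we find
\[
D\ge F\oplus(-G),\qquad F:=A-\frac73K,\quad G:=\frac{3}{10}(M-2C).
\]
Let $d$ be the size of $M$, and let $x>0$. Counting the positive eigenvalues of
\[
\twomat{-I}{D^{1/2}}{D^{1/2}}{-xH^{-1}}
\]
by means of each of its two Schur complements shows that
\[
n_+(D-xH^{-1})=d+\#\{j:\lambda_j(DH)>x\}.
\]
On the other hand, $D-xH^{-1}\ge(F-xA^{-1})\oplus(xM^{-1}-G)$, so that
\[
n_+(D-xH^{-1})\ge\#\{j:\lambda_j(AF)>x\}+d-\#\{j:\lambda_j(MG)\ge x\}.
\]
We cancel $d$ and integrate over $x>0$ to obtain
\[
S\ge\sum_j\lambda_j^+(AF)-\sum_j\lambda_j^+(MG)\ge\Tr AF-\sum_j\lambda_j^+(MG).
\]
The eigenvalues of $MG$ are real, so by Ky Fan's theorem \cite[Proposition III.5.3]{bhatia} they are majorised by those of its
Hermitian part, which is $\frac{3}{10}(E^2-C^2)$. Hence
\be
\Tr A^2-S\le\frac73\Tr AK+\frac{3}{10}\Tr(E^2-C^2)_+.\label{eq:first}
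\ee

For the second estimate, write
\[
D^{1/2}=\twomat{T_1}{V}{V^*}{T_2},\qquad L:=V^*V.
\]
Then $A+K=T_1^2+VV^*$, $C=T_2^2+L$ and $B=T_1V+VT_2$. In particular, $0\le L\le C$.
The trace of the upper left block of $D^{1/2}HD^{1/2}$ is at most $S$, that is, $S\ge\Tr AT_1^2-\Tr ML$. Using $K\ge0$, we get
\beas
\Tr A^2-S&\le&-\Tr AK+\Tr(A+K)VV^*+\Tr CL+\Tr EL\\
&=&-\Tr AK+\|T_1V\|^2+\|VT_2\|^2+2\|L\|^2+\Tr EL.
\eeas
Let $\omega:=\Tr V^*T_1VT_2$ be the inner product of $T_1V$ and $VT_2$. Since $D^{1/2}>0$, we have $T_2\ge V^*T_1^{-1}V$.
In a basis in which $T_1$ is diagonal, with entries $t_i$, it follows that
\[
\omega\ge\Tr T_1VV^*T_1^{-1}VV^*=\sum_{i,j}\frac12\left(\frac{t_i}{t_j}+\frac{t_j}{t_i}\right)|(VV^*)_{ij}|^2\ge\|L\|^2.
\]
As $\|B\|^2=\|T_1V\|^2+\|VT_2\|^2+2\omega\ge4\omega$, we arrive at
\be
\Tr A^2-S\le-\Tr AK+\|B\|^2+\Tr EL,\qquad\|B\|^2\ge4\|L\|^2.\label{eq:second}
\ee

Now take $3/5$ times (\ref{eq:first}) plus $2/5$ times the first inequality of (\ref{eq:second}). The second inequality of
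(\ref{eq:second}) gives $\frac25\|B\|^2\le\frac12\|B\|^2-\frac25\|L\|^2$. Thus
\[
\Tr A^2-S\le\Tr AK+\frac12\|B\|^2+\eta,
\]
\[
\mbox{where }\eta:=\frac{9}{50}\Tr(E^2-C^2)_++\frac25\Tr EL-\frac25\|L\|^2.
\]
By (\ref{eq:delta}), it suffices to prove that $\eta\le\frac14\|E\|^2$.

Let $P$ project on the range of $(E^2-C^2)_+$. Put $E_1:=PEP$, $E_2:=E-E_1$, $L_1:=PLP$ and $L_2:=L-L_1$.
The matrices with index 1 are orthogonal to those with index 2 in the trace inner product, and
\[
\Tr PE^2\le\|E_1\|^2+\frac12\|E_2\|^2,\qquad\Tr PC^2\ge\|PCP\|^2\ge\|L_1\|^2.
\]
Completing the squares in $L_1$ and $L_2$, we conclude that
\beas
\eta&\le&\frac{9}{50}\|E_1\|^2+\frac25\Tr E_1L_1-\frac{29}{50}\|L_1\|^2\\
&&\mbox{}+\frac{9}{100}\|E_2\|^2+\frac25\Tr E_2L_2-\frac25\|L_2\|^2\\
&\le&\left(\frac{9}{50}+\frac{2}{29}\right)\|E_1\|^2+\left(\frac{9}{100}+\frac{1}{10}\right)\|E_2\|^2.
\eeas
The two coefficients are $361/1450$ and $19/100$, and both are less than $1/4$.
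\qed

\section{Proof of Theorem \ref{th:1}}
We use two known facts. A Hermitian matrix $\rho$ is separable if and only if $\Tr\rho W\ge0$ for all block-positive $W$
\cite{hhh}. Secondly, $I+X$ is separable for every Hermitian $X$ with $\|X\|\le1$ \cite{gb}. Taking $X=-W/\|W\|$ shows that
block-positive matrices satisfy
\be
\|W\|\le\Tr W.\label{eq:gb}
\ee

The matrix $D$ in Theorem \ref{th:tool} will come from the following lemma. It is a symmetric form of the inequality
$W\ge-\sigma\otimes I$ of Demailly and Skoda \cite{ds}, and we use the same averaging over phases. The contraction property in the
first half of the proof is also known; compare \cite{mhr}.
\begin{lemma}\label{le:1}
Let $W$ be block-positive, with partial traces $\sigma$ on $\C^m$ and $\tau$ on $\C^n$. Then $W\ge-\sigma^{1/2}\otimes\tau^{1/2}$.
\end{lemma}
\noindent\textit{Proof.}
Block-positivity gives $\sigma,\tau\ge0$, and by adding $\epsilon I$ to $W$ we may take them invertible.
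Put $D:=\sigma^{1/2}\otimes\tau^{1/2}$. The matrix $Z:=D^{-1/2}WD^{-1/2}$ is block-positive, and we must show that $Z\ge-I$.

Define a linear map $\Lambda$ on Hermitian matrices by $\Tr\Lambda(X)Y=\Tr Z(X\otimes Y)$. Both $\Lambda$ and its adjoint
preserve positivity, and $\Lambda(\sigma^{1/2})=\tau^{1/2}$, $\Lambda^*(\tau^{1/2})=\sigma^{1/2}$. So $\Lambda^*\Lambda$ maps
the set $\{X:-\sigma^{1/2}\le X\le\sigma^{1/2}\}$ into itself. This set is a bounded neighbourhood of 0, hence the
eigenvalues of $\Lambda^*\Lambda$ are at most 1. Therefore
\[
\Tr Z(X\otimes Y)\le\|X\|\;\|Y\|.
\]

Let $\psi=\sum_is_i\,u_i\otimes v_i$ be the Schmidt decomposition of a unit vector. With independent, uniformly distributed
phases $\zeta_i$, put $a:=\sum_is_i^{1/2}\zeta_iu_i$ and $b:=\sum_is_i^{1/2}\bar\zeta_iv_i$. Averaging
$\langle a\otimes b,Z(a\otimes b)\rangle\ge0$ over the phases gives
\[
0\le\langle\psi,Z\psi\rangle+\sum_{i\neq j}s_is_j\langle u_i\otimes v_j,Z(u_i\otimes v_j)\rangle.
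\]
The missing terms $i=j$ are non-negative. The sum is thus at most $\Tr Z(X\otimes Y)$, with $X:=\sum_is_iu_iu_i^*$ and
$Y:=\sum_is_iv_iv_i^*$. Since $\|X\|=\|Y\|=1$, we get $\langle\psi,Z\psi\rangle\ge-1$.
\qed

\bigskip

Together with Theorem \ref{th:tool}, this turns one bound on the negative eigenvalues into another. Powers of
vectors are taken entrywise, and $e_1:=(1,0,\ldots,0)$.
\begin{lemma}\label{le:2}
Let $\Phi$ be a symmetric gauge function such that $\Phi(e_1)\le2$ and $\Phi(\nu(W))\le\Tr W$ for all block-positive $W$ on
$\C^m\otimes\C^n$. Then all these $W$ also satisfy
\be
2\|\nu(W)\|^2+\Phi(\nu(W)^2)\le(\Tr W)^2.\label{eq:step}
\ee
The same holds for $\Phi=0$.
\end{lemma}
\noindent\textit{Proof.}
By (\ref{eq:gb}) and homogeneity we may take $\Tr W=1$. Let $\nu:=\nu(W)$ and $D:=\sigma^{1/2}\otimes\tau^{1/2}$, so that $\|D\|=1$.
Because $D$ is a tensor product, $W':=D^{1/2}WD^{1/2}$ is again block-positive. Let $q\ge0$ be its trace.

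By Lemma \ref{le:1}, Theorem \ref{th:tool} applies to $H=-W$. It gives the weak majorisation
\[
\nu^2\prec_w\nu(W')+\delta e_1,
\]
where, by (\ref{eq:gb}),
\[
\delta=\frac14\left(1-2q+\|W\|^2\right)-\|\nu\|^2\le\frac{1-q}{2}-\|\nu\|^2.
\]
Symmetric gauge functions respect weak majorisation. Applying the hypothesis to $W'$, we obtain
\[
\Phi(\nu^2)\le\Phi(\nu(W'))+2\delta\le q+2\delta\le1-2\|\nu\|^2.
\]
\qed

\bigskip

We can now prove Theorem \ref{th:1}. Assume that $\rho\neq I$, and let $p_j:=\lambda_j(\rho-I)\ge0$. Condition (\ref{eq:1}) says that
$\sum_jp_j^2/(2+p_j)\le1$, which forces $p_1\le2$. Let $c$ be the maximum of $\sum_jp_j\nu_j(W)$ over the
block-positive $W$ of trace 1. These form a compact set, by (\ref{eq:gb}).

Suppose that $c>1$. Then Lemma \ref{le:2} applies to $\Phi(v):=c^{-1}\sum_jp_j|v|_j^\downarrow$, the arrow denoting decreasing rearrangement.
For a maximising $W$ it gives $\sum_j(2+p_j/c)\nu_j^2\le1$. By the Cauchy-Schwarz inequality,
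\[
c^2=\Big(\sum_jp_j\nu_j\Big)^2\le\sum_j\frac{p_j^2}{2+p_j/c}=c\sum_j\frac{p_j^2}{2c+p_j}\le c,
\]
a contradiction. So $c\le1$, and every block-positive $W$ of trace 1 satisfies
\[
\Tr\rho W\ge1-\Tr(\rho-I)W_-\ge1-\sum_jp_j\nu_j(W)\ge0.
\]
Hence $\rho$ is separable. \qed

\bigskip

It remains to derive (\ref{eq:frob}) and (\ref{eq:nested}). The trace norm of a block-positive $W$ is at most $m\Tr W$
\cite[Supplemental Material, Lemma 1]{kondra}; equivalently, $\Tr W_-\le\frac{m-1}{2}\Tr W$. We may therefore take
$\Phi(v)=\frac{2}{m-1}\sum_j|v_j|$ in (\ref{eq:step}), and this is (\ref{eq:frob}).

Next, define $R_0:=0$ and $R_{l+1}(v):=(2\|v\|^2+R_l(v^2))^{1/2}$. If $\Phi$ is a symmetric gauge function, then so is
$v\mapsto\Phi(v^2)^{1/2}$ \cite[Section IV.1]{bhatia}. By induction, $R_l$ is a symmetric gauge function for $l\ge1$, and
$R_l(e_1)\le2$. Repeated use of Lemma \ref{le:2} gives $R_l(\nu(W))\le\Tr W$ for all $l$. The increasing limit of these inequalities is
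(\ref{eq:nested}).

For the case of equality, let $W$ be the partial transpose of $\psi\psi^*$, scaled so that $\psi$ has Schmidt coefficients
$1=x_1=x_2\ge\cdots\ge x_m\ge0$. Apart from zeros, $\nu=\nu(W)$ consists of the products $x_ix_j$ with $i<j$.
The sums $q_s:=\sum_ix_i^{2s}$ lie in $[2,m]$ and satisfy $q_s^2=2\|\nu^s\|^2+q_{2s}$. Consequently,
\[
q_s-R_{l+1}(\nu^s)=\frac{q_{2s}-R_l(\nu^{2s})}{q_s+R_{l+1}(\nu^s)}.
\]
The denominators are at least 2, so $0\le q_1-R_l(\nu)\le2^{-l}m$. Thus $R_l(\nu)$ tends to $q_1=\Tr W$.

\end{document}
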